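\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\sign}{sign}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\CM}{\mathscr{M}}
\newcommand{\Sper}{\operatorname{Sper}}
\newcommand{\Sperm}{\operatorname{Sper}^{\mathrm{max}}}
\newcommand{\s}{\sigma}
\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\Pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

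\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Pfister's local-global principle]{A short proof of
Pfister's local-global principle for Azumaya algebras with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short and elementary proof of the theorem of Astier and Unger that
  a nonsingular hermitian form over an Azumaya algebra with involution over a
  semilocal ring has zero signature at all orderings if and only if its
  multiple by some power of $2$ is hyperbolic. The key step lifts a
  self-adjoint square root of $-1$ from the residue field of an ordering by
  means of the Cayley--Hamilton theorem. The principle is not assumed for
  quadratic forms or for central simple algebras, and the core of the argument
  works for every algebra with involution that is finitely generated as a
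  module.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a classical theorem of Pfister \cite{Pf}, a class in the Witt ring of a field
has finite order exactly when all its signatures vanish, and its order is then
a power of $2$. This local-global principle also holds for quadratic forms over
semilocal rings, cf.\ \cite{KRW, baeza}, and for hermitian forms over central
simple algebras with involution, cf.\ \cite{Sch-1970, L-U}. (See \cite{B-U} for
another treatment, and \cite{first20} for arbitrary finite-dimensional
algebras.) Astier and Unger \cite[Theorem~6.6]{A-U} established the common
generalization to Azumaya algebras with involution over semilocal rings in which
$2$ is invertible.

In this paper we give a short proof of their result in full generality
(Theorem~\ref{PLG}). The proof in \cite{A-U}, which is the only earlier one known
to us, constructs invertible elements of maximal signature, extends Garrel's
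pairing \cite{garrel} to Azumaya algebras, and derives a hermitian law of
inertia. This shows that a form with zero signatures is torsion, and a structure
theorem from \cite{BFP} is then needed to exclude odd torsion. The local-global
principles for semilocal rings and for central simple algebras are both used
along the way. We need none of these ingredients. Apart from textbook algebra,
we only use the definition of the signature and the fact that a form with
trivial Witt class is hyperbolic, both of which are also used in \cite{A-U}.

The idea is the following. Let $\alpha$ be a maximal ordering, and suppose that a
form $h$ becomes hyperbolic over the residue field of $\alpha$. Over that field,
$2\x h$ has a self-adjoint endomorphism with square $-1$. This endomorphism need
not lift. However, a scalar multiple of it has a self-adjoint lift $y$, and the
Cayley--Hamilton theorem yields a relation $\sum_i a_iy^{2i}=0$ in which every
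$a_i$ is positive at $\alpha$. Thus $-1$ is a positively weighted sum of squares
of \emph{commuting} self-adjoint endomorphisms. An explicit matrix then shows that
$h$ is annihilated by a Pfister form whose entries are positive units. This is
Proposition~\ref{lift}, which we have not found in the literature. Only Pfister
forms occur as multipliers, so odd torsion requires no separate treatment.

The other steps adapt known ideas. The matrices in Lemma~\ref{clifford} come from
the usual recursive representation of a Clifford algebra.
Proposition~\ref{field} is a version, relative to a group of units, of the
maximal field argument in \cite{L-U} and \cite[Section~3]{first20}, and uses
Scharlau's transfer as in \cite{B-L}. Lemma~\ref{units} is a variant of the
description of maximal orderings by units due to Kanzaki and Kitamura \cite{KK}
and Knebusch \cite[Theorem~4.8]{kne75}. Obtaining an ordering from a prime ideal
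of the Witt ring, as in Theorem~\ref{detect}, goes back to Harrison and to
Lorenz and Leicht \cite{L-L}; see also \cite{KRW}. We include proofs of all these
steps.

\section{Preliminaries}

Throughout, $R$ is a commutative ring with $2\in R^\x$, and $(A,\s)$ is an
$R$-algebra with $R$-linear involution that is finitely generated as an
$R$-module. We assume that $R$ is semilocal, or that $(A,\s)$ is Azumaya, only
where this is stated.

\subsection{Hermitian forms over algebras with involution}\label{sec:forms}

Our reference is \cite[Chapter~I]{knus91}. By a \emph{form} over $(A,\s)$ we mean
a nonsingular hermitian form $h$ on a finitely generated projective right
$A$-module $M$. It is \emph{hyperbolic} if $M$ is the direct sum of two submodules
on which $h$ vanishes. In that case $h\simeq -h$, and for any $h$ the form
$h\perp -h$ is hyperbolic. We write $[h]$ for the class of $h$ in the Witt group
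$W(A,\s)$, which is a module over the Witt ring $W(R)$. For
$u_1,\ldots,u_n\in R^\x$ we put
$\Pf{u_1,\ldots,u_n}:=\qf{1,u_1}\ox\cdots\ox\qf{1,u_n}$.

Scalar extension to a commutative $R$-algebra $T$ is indicated by a subscript $T$.
The algebra $\End_A(M)$ carries the adjoint involution $*$ of $h$, defined by
$h(fv,w)=h(v,f^*w)$. Since $M$ is finitely generated projective, $\End_A(M)$ is a
finitely generated $R$-module, and
\[
  \End_A(M)\ox_R T=\End_{A_T}(M_T)
\]
as algebras with involution. The form $h$ is hyperbolic if and only if there is
an idempotent $e\in\End_A(M)$ with $e+e^*=1$.

\begin{lemma}\label{basic}
  Let $h$ be a form over $(A,\s)$.
  \begin{enumerate}
    \item If $T$ is a commutative $R$-algebra and $[h_T]=0$, then
      $(h\perp m\x\qf{1,-1}_\s)_T$ is hyperbolic for some $m\ge 0$.
    \item Let $K$ be an $R$-algebra that is a field, $L/K$ a finite field
      extension and $s\colon L\to K$ a nonzero $K$-linear map. Let $b_s$ be the
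      nonsingular bilinear form $(x,y)\mapsto s(xy)$ over $K$. If $[h_L]=0$,
      then $[b_s\ox h_K]=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) By definition $h_T\perp g$ is hyperbolic for some hyperbolic form $g$.
  Since projective modules are summands of free modules, $g$ has a hyperbolic
  complement in $m\x\qf{1,-1}_{\s_T}$ for some $m$.

  (2) By (1) we may assume that $h_L$ is hyperbolic. The form $b_s\ox h_K$ is the
  composite of $h_L$ with $\id\ox s\colon A_L\to A_K$. It vanishes wherever $h_L$
  does, and so is hyperbolic.
\end{proof}

\subsection{Orderings}\label{sec:ord}

We refer to \cite[Chapters~1, 4 and 7]{BCR}. A \emph{preordering} of $R$ is a
subset that contains all squares and is closed under sums and products. It is
\emph{proper} if it does not contain $-1$. An \emph{ordering} is a proper
preordering $\alpha$ such that $\alpha\cup-\alpha=R$ and
$\Supp(\alpha):=\alpha\cap-\alpha$ is a prime ideal. The orderings form the real
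spectrum $\Sper R$, and those that are maximal for inclusion form the subset
$\Sperm R$. Every proper preordering is contained in an element of $\Sperm R$.

An ordering $\alpha$ makes the fraction field $\kappa(\alpha)$ of
$R/\Supp(\alpha)$ an ordered field, whose real closure we denote by $k(\alpha)$.
The symbols $\ge_\alpha$ and $>_\alpha$ compare the images of elements of $R$ in
$\kappa(\alpha)$. Recall that a field is real closed if $-1$ is not a sum of
squares in it, every element is a square or the negative of a square, and it has
no proper extension of odd degree.

\subsection{Azumaya algebras with involution and signatures}

As in \cite{first23, A-U}, we call $(A,\s)$ an \emph{Azumaya algebra with
involution over $R$} if $A$ is separable and projective over $R$, and the
structure map identifies $R$ with the ring of central elements fixed by $\s$. We
need two facts about such algebras. The first is a standard consequence of Witt
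cancellation, which in this setting is due to Reiter and Keller.

\begin{prop}[{\cite[Section~2]{first23}}]\label{cancel}
  Let $(A,\s)$ be an Azumaya algebra with involution over a semilocal ring $R$.
  A form $h$ over $(A,\s)$ with $[h]=0$ is hyperbolic.
\end{prop}

The second is a restatement of the definition of the signature, cf.\
\cite[Definition~3.1]{A-U} and \cite[Section~3.2]{A-U-Kneb}. Let $(A,\s)$ be
Azumaya, $\alpha\in\Sper R$ and $k:=k(\alpha)$. If the centre of $A_k$ is
$k\x k$, then all forms over $(A_k,\s_k)$ are hyperbolic and
$\sign^\CM_\alpha:=0$. Otherwise, a hermitian Morita equivalence $\CM$ identifies
the forms over $(A_k,\s_k)$ with the nonsingular $\ve$-hermitian forms over
$(D,\vt)$. Here $D$ is $k$, $k(\sqrt{-1})$ or $(-1,-1)_k$, the involution $\vt$
is the identity or conjugation accordingly, and $\ve=\pm1$, with $\ve=1$ when
$D=k(\sqrt{-1})$. If $\ve=1$, then $\sign^\CM_\alpha h$ is the Sylvester
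signature of $\CM(h_k)$. If $\ve=-1$, then $\sign^\CM_\alpha:=0$.

\begin{lemma}\label{sign}
  Let $(A,\s)$ be an Azumaya algebra with involution over $R$, let $h$ be a form
  over $(A,\s)$ and let $\alpha\in\Sper R$. If $\sign^\CM_\alpha h=0$, then
  $2[h_{k(\alpha)}]=0$. Otherwise $[h_{k(\alpha)}]$ has infinite order.
\end{lemma}

\begin{proof}
  The case of centre $k\x k$ is clear. If $\ve=1$, the Sylvester signature
  identifies $W(D,\vt)$ with $\Z$. If $\ve=-1$ and $D=k$, the forms are
  alternating, hence hyperbolic. If $\ve=-1$ and $D=(-1,-1)_k$, every form is a
  sum of forms $\qf{d}_\vt$ with $d$ a nonzero pure quaternion. A pure quaternion
  $e$ of norm $1$ that anticommutes with $d$ satisfies $\vt(e)de=-d$, so that
  $2\x\qf{d}_\vt\simeq\qf{d,-d}_\vt$ is hyperbolic.
\end{proof}

\section{Forms annihilated by Pfister forms}

In this section $U$ is a subgroup of $R^\x$.

\begin{defi}
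  Let $T$ be a commutative $R$-algebra. A form $g$ over $(A_T,\s_T)$ is
  \emph{$U$-torsion} if $[\Pf{u_1,\ldots,u_n}_T\ox g]=0$ for some
  $u_1,\ldots,u_n\in U$.
\end{defi}

This property only depends on $[g]$, and it is preserved under orthogonal sums.
Since $\Pf{1}=\qf{1,1}$, the form $g$ is $U$-torsion as soon as $2^n\x g$ is
$U$-torsion for some $n$.

\begin{lemma}\label{clifford}
  Let $(M,h)$ be a form over $(A,\s)$. Assume that
  \[
    u_1x_1^2+\cdots+u_nx_n^2=-1,
  \]
  where $u_1,\ldots,u_n\in U$ and $x_1,\ldots,x_n\in\End_A(M)$ are self-adjoint and
  commute with each other. Then $h$ is $U$-torsion.
\end{lemma}

\begin{proof}
  Put $h_0:=h$ and $h_i:=h_{i-1}\perp u_ih_{i-1}$, so that
  $h_i=\Pf{u_1,\ldots,u_i}\ox h$ is a form on $M^{2^i}$. Let the $x_j$ act
  diagonally on these modules, and define endomorphisms $J_i$ of $M^{2^i}$ by
  \[
    J_0:=0,\qquad
    J_i:=\begin{pmatrix} J_{i-1} & u_ix_i\\ x_i & -J_{i-1}\end{pmatrix}.
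  \]
  The adjoint involution of $h_i$ is given in terms of that of $h_{i-1}$ by
  \[
    \begin{pmatrix} a & b\\ c & d\end{pmatrix}^{*}
    =\begin{pmatrix} a^* & u_ic^*\\ u_i^{-1}b^* & d^*\end{pmatrix},
  \]
  and $x_i$ commutes with $J_{i-1}$. By induction, $J_i$ is therefore self-adjoint
  and $J_i^2=u_1x_1^2+\cdots+u_ix_i^2$. In particular $J_n^2=-1$ and
  $h_n(J_nv,J_nw)=-h_n(v,w)$ for all $v,w$. Hence $h_n\simeq-h_n$, and
  $2\x h_n=\Pf{1,u_1,\ldots,u_n}\ox h$ is hyperbolic.
\end{proof}

\begin{prop}\label{field}
  Let $h$ be a form over $(A,\s)$ and let $F$ be an $R$-algebra that is a field.
  If $h_F$ is not $U$-torsion, then there is a real closed algebraic extension
  $K$ of $F$ such that $h_K$ is not $U$-torsion and every element of $U$ has
  positive image in $K$.
\end{prop}

\begin{proof}
  If $h$ becomes $U$-torsion over the union of a chain of extensions of $F$, then
  it does so over a member of the chain. Indeed, by Lemma~\ref{basic}(1) this
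  property is witnessed by a single idempotent $e$ with $e+e^*=1$. By Zorn's
  lemma, there is an extension $K$ of $F$, inside a fixed algebraic closure,
  that is maximal subject to $h_K$ not being $U$-torsion.

  Let $L=K(\theta)$ be an extension of degree $d>1$, and define $s\colon L\to K$
  by $s(1)=1$ and $s(\theta^i)=0$ for $0<i<d$. By maximality $h_L$ is
  $U$-torsion, so $b_s\ox h_K$ is $U$-torsion by Lemma~\ref{basic}(2). We draw two
  conclusions.

  First, $K$ has no proper extension of odd degree. For if $d=2m+1$, the
  orthogonal complement of $1$ for $b_s$ has basis $\theta,\ldots,\theta^{2m}$, and
  $\theta,\ldots,\theta^m$ span a totally isotropic subspace of it. Then $[b_s]=1$
  and $h_K$ is $U$-torsion, a contradiction.

  Second, for every $a\in K^\x$ one of $a$, $-a$ is a square. For otherwise,
  taking $\theta=\sqrt{a}$ and $\theta=\sqrt{-a}$, we find that
  $\qf{1,a}\ox h_K$ and $\qf{1,-a}\ox h_K$ are $U$-torsion. Their classes add up
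  to $2[h_K]$, and we reach the same contradiction.

  Finally, Lemma~\ref{clifford}, applied over $K$ to scalar endomorphisms, shows
  that $-1$ is not of the form $\sum_i u_ix_i^2$ with $u_i\in U$ and $x_i\in K$.
  Thus $-1$ is not a sum of squares, so that $K$ is real closed, and no element
  of $U$ is the negative of a square in $K$.
\end{proof}

\section{Lifting from the residue field of an ordering}

In this section $R$ is semilocal, $\alpha\in\Sperm R$, and $U:=\alpha\cap R^\x$ is
the group of units that are positive at $\alpha$.

\begin{lemma}\label{units}
  Every $a\in R$ with $a>_\alpha0$ can be written as $a=u+s^2$ with $u\in U$ and
  $s\in R$.
\end{lemma}

\begin{proof}
  The preordering $\alpha-a\alpha$ contains $\alpha$ strictly, so it is not proper.
  Hence $aq\ge_\alpha1$ for some $q\in\alpha$.

  For $c\in R$, the Chinese remainder theorem provides $t_c\in R$ that is
  congruent to $1$ modulo the maximal ideals containing $c$, and to $0$ modulo the
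  others. For every $w\in R^\x$ the element $c+wt_c^2$ lies in no maximal ideal,
  and so is a unit.

  Put $c:=1+qt_a^2$ and $v:=c+t_c^2$. Then $v$ is a unit with
  $v\ge_\alpha c\ge_\alpha1$, and therefore
  \[
    v^2a\ge_\alpha ca=a+aq\,t_a^2>_\alpha t_a^2.
  \]
  So the unit $u:=a-v^{-2}t_a^2$ belongs to $U$, and we take $s:=v^{-1}t_a$.
\end{proof}

\begin{prop}\label{lift}
  Let $(M,h)$ be a form over $(A,\s)$. If $h_{\kappa(\alpha)}$ is $U$-torsion, then
  $h$ is $U$-torsion.
\end{prop}

\begin{proof}
  Write $\fp:=\Supp(\alpha)$ and $F:=\kappa(\alpha)$. We are free to multiply $h$
  by a Pfister form with entries in $U$ and to add a hyperbolic form to it. By
  Lemma~\ref{basic}(1) we may thus assume that $h_F$ is hyperbolic. After replacing
  $h$ by $2\x h$, we have $h_F\simeq g\perp-g$ for some form $g$. The endomorphism
  $(v,w)\mapsto(-w,v)$ is self-adjoint for $g\perp -g$. Hence, with $E:=\End_A(M)$,
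  there is $j\in E\ox_RF$ such that $j^*=j$ and $j^2=-1$.

  The module $E\ox_RF$ is the localization of $E/\fp E$ at $R\setminus\fp$, so
  $rj=y\ox1$ for some $r\in R\setminus\fp$ and $y\in E$. Replacing $y$ by
  $\frac12(y+y^*)$, we may assume that $y^*=y$. The element $y^2+r^2$ vanishes in
  $E\ox_RF$. After multiplying $y$ and $r$ by a suitable element of
  $R\setminus\fp$, we therefore have
  \[
    z:=y^2+r^2\in\fp E.
  \]
  Multiplication by $z$ maps the finitely generated $R$-module $E$ into $\fp E$. By
  the Cayley--Hamilton theorem \cite[Proposition~2.4]{A-M}, there are $n\ge1$ and
  $c_1,\ldots,c_n\in\fp$ such that $z^n+c_1z^{n-1}+\cdots+c_n=0$. Expanding in
  powers of $y^2$ gives
  \[
    \sum_{i=0}^n a_iy^{2i}=0,\qquad\text{where }a_i\in R\text{ and }
    a_i\equiv\binom{n}{i}r^{2(n-i)}\pmod{\fp}.
  \]
  In particular $a_i>_\alpha0$ for all $i$. By Lemma~\ref{units} we can write
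  $a_i=u_i+s_i^2$ with $u_i\in U$ and $s_i\in R$. Dividing by $u_0$, we obtain
  \[
    -1=\sum_{i=1}^n u_0^{-1}u_i\,(y^i)^2+\sum_{i=0}^n u_0^{-1}(s_iy^i)^2.
  \]
  The elements of $R[y]$ are self-adjoint and commute with each other, so $h$ is
  $U$-torsion by Lemma~\ref{clifford}.
\end{proof}

\section{Pfister's local-global principle}

We first prove a statement that does not require $(A,\s)$ to be Azumaya.

\begin{thm}\label{detect}
  Assume that $R$ is semilocal, and let $h$ be a form over $(A,\s)$ such that
  $2^n[h]\ne0$ for all $n\ge0$. Then there is $\alpha\in\Sperm R$ such that
  $2^n[h_{k(\alpha)}]\ne0$ for all $n\ge0$.
\end{thm}

\begin{proof}
  The annihilator of $[h]$ in $W(R)$ contains no power of $2$, so it is contained
  in a prime ideal $\fq$ with $2\notin\fq$. For $u\in R^\x$ we have $\qf{u}^2=1$ in
  $W(R)$, and thus $\qf{u}\equiv\pm1\pmod\fq$. Hence
  \[
    U:=\{u\in R^\x\mid\qf{u}\equiv1\pmod\fq\}
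  \]
  is a subgroup of $R^\x$ with $R^\x=U\cup-U$. For $u_1,\ldots,u_n\in U$ we have
  $\Pf{u_1,\ldots,u_n}\equiv2^n\not\equiv0\pmod\fq$, so $h$ is not $U$-torsion.

  The sums $\sum_iu_ix_i^2$ with $u_i\in U$ and $x_i\in R$ form a preordering of
  $R$, which is proper by Lemma~\ref{clifford}. Let $\alpha\in\Sperm R$ contain it.
  Since $U\subseteq\alpha$ and $R^\x=U\cup-U$, we have $U=\alpha\cap R^\x$.

  By Proposition~\ref{lift}, the form $h_{\kappa(\alpha)}$ is not $U$-torsion.
  Proposition~\ref{field} then gives a real closed algebraic extension $K$ of
  $\kappa(\alpha)$ in which the elements of $U$ are positive, and such that $h_K$
  is not $U$-torsion. By Lemma~\ref{units}, every $a>_\alpha0$ has positive image
  in $K$. The ordering of $K$ thus extends that of $\kappa(\alpha)$, so
  $K\cong k(\alpha)$ over $\kappa(\alpha)$, and the result follows.
\end{proof}

\begin{thm}[Pfister's local-global principle, {\cite[Theorem~6.6]{A-U}}]\label{PLG}
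  Let $(A,\s)$ be an Azumaya algebra with involution over a semilocal ring $R$ with
  $2\in R^\x$. For a nonsingular hermitian form $h$ over $(A,\s)$, the following
  are equivalent:
  \begin{enumerate}
    \item $\sign^\CM_\alpha h=0$ for all $\alpha\in\Sper R$;
    \item $\sign^\CM_\alpha h=0$ for all $\alpha\in\Sperm R$;
    \item $2^n\x h$ is hyperbolic for some integer $n\ge0$.
  \end{enumerate}
  Moreover, the order of every torsion element of $W(A,\s)$ is a power of $2$.
\end{thm}

\begin{proof}
  That (1) implies (2) is trivial. Assume (2). By Lemma~\ref{sign} we have
  $2[h_{k(\alpha)}]=0$ for all $\alpha\in\Sperm R$. Theorem~\ref{detect} shows that
  $2^n[h]=0$ for some $n$, and (3) follows from Proposition~\ref{cancel}.

  Finally, if $[h]$ is torsion, then so is every $[h_{k(\alpha)}]$, and (1) holds by
  Lemma~\ref{sign}. This shows that (3) implies (1). Since (1) implies (3), it also
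  proves the last statement.
\end{proof}

\begin{rem}
  When $R$ is semilocal, the last statement of Theorem~\ref{PLG} holds for every
  $R$-algebra with involution $(A,\s)$ that is finitely generated as a module.
  Indeed, First \cite[Theorem~3.3]{first20} proved that if $(B,\tau)$ is a
  finite-dimensional algebra with involution over a field $k$, and
  $(B,\tau)\ox_k(M_n(k),t)$ is hyperbolic for some $n$, where $t$ denotes
  transposition, then this is so for some power $n$ of $2$. Applied to adjoint
  involutions, and combined with Lemma~\ref{basic}(1), this shows that the torsion
  in each $W(A_{k(\alpha)},\s_{k(\alpha)})$ is $2$-primary. Theorem~\ref{detect}
  then gives the same for $W(A,\s)$.
\end{rem}

\end{document}
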